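\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Existence of the $D0$--$D4$ Bound State: \\ an elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the $\mathrm{U}(1)$ gauged quantum mechanics
with eight supercharges and one charged hypermultiplet has a
normalizable state of zero energy. We write down a square integrable
differential form which is annihilated by one complex supercharge. A
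product of three elementary integrals shows that its component in the
kernel of the Hamiltonian is not zero.
\end{abstract}

\section{Introduction}

At low energies, a $D0$--brane near a $D4$--brane is governed by a
supersymmetric Schr\"odinger operator $H$ on $\R^4\times\R^5$, subject to
a $\mathrm{U}(1)$ gauge constraint \cite{BD}. String duality requires the
two branes to bind at threshold, which means that $H$ should have a square
integrable zero mode. The scalar potential vanishes on $\{0\}\times\R^5$
and the continuous spectrum begins at zero, so Fredholm theory does not
apply directly.

Sethi and Stern \cite{SS1} computed the Witten index of the model, leaving
the vanishing of one boundary error term without a rigorous proof. They
later reduced the zero energy equations to a scalar equation in two
variables and studied the asymptotics of the bound state \cite{SS2}.
Porrati and Rozenberg \cite{PR} proposed to deform the supercharges, to
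find a ground state of the deformed model, and to transfer it back by a
cohomology argument. Erd\H{o}s, Hasler and Solovej \cite{EHS} turned this
proposal into a theorem, and theirs is the only complete proof known to
us. Most of its work lies in two steps. The deformed ground state is
obtained from a semiclassical analysis of eigenvalues after gauge fixing.
Its decay is then derived from a lower bound on the transverse Hamiltonian,
an Agmon estimate and $\mathit{Spin}(5)$ invariance. The recent preprint
\cite{OAI}, which concerns the related $\mathrm{SU}(N)$ model with sixteen
supercharges, also rests on the spectral analysis of a deformed operator.

In this paper we keep the cohomology argument of \cite{PR} and replace both
analytic steps by a formula. That argument needs only a state which is
closed under a nilpotent supercharge $D$, and a pairing which shows that
this state is not a limit of exact ones. We choose a different supercharge
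from the one in \cite{EHS}. It is conjugate to a derivation on differential
forms, so that closed states can be built by multiplying closed forms. The
state we use is given in (\ref{eq:alpha}). Its norm is finite by power
counting, and its pairing with its own mirror image can be evaluated
exactly. No deformed Hamiltonian appears, and no eigenvalue or
eigenfunction has to be estimated.

The tools are well known. The operators $e^{-h}de^{h}$ and $d+z\iota$ occur
as supercharges in Witten's work on Morse theory \cite{Wit}; for
equivariant forms as states of gauged quantum mechanics see
\cite{FLN,Gal}. The form $\tau$ below is the equivariant version of the
usual Thom form of a line bundle \cite{BT,MQ}. Segal and Selby \cite{SeSe}
used topologically nontrivial closed forms to detect bound states of
monopoles. What we add is the particular state (\ref{eq:alpha}) and the
computation of its pairing.

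Section 2 recalls the model. In Section 3 we state the theorem, define the
state and reduce the theorem to three propositions, which are proved in
Section 4. The appendices contain the matrix algebra and the standard proof
of self adjointness.

\section{The model}

We use the conventions of \cite{SS2,EHS}. Points of $X=\R^4\times\R^5$ are
written $(q,x)$, and $p_j=-i\partial/\partial q_j$,
$p^\mu=-i\partial/\partial x^\mu$. Repeated indices are summed. The space
$\FF\cong\C^{256}$ carries an irreducible representation of self adjoint
generators $\lambda_a,\psi_a$, $a=1,\dots,8$, with
\[
\{\lambda_a,\lambda_b\}=\{\psi_a,\psi_b\}=\delta_{ab}\;,\qquad
\{\lambda_a,\psi_b\}=0\;.
\]
In terms of the real $8\times8$ matrices $\gamma^\mu$, $s^j$ and $M(q)$ of
Appendix A, the supercharges, the gauge generator and the Hamiltonian are
\begin{align*}
Q_a&=(s^j\psi)_ap_j+(\gamma^\mu\lambda)_ap^\mu+(M(q)\lambda)_a
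 +(\gamma^\mu s^js^2\psi)_a\,x^\mu q_j\;,\\
J&=q_1p_2-q_2p_1+q_3p_4-q_4p_3-\tfrac i2\,\psi s^2\psi\;,\\
H&=-\Delta+|x|^2|q|^2+\tfrac14|q|^4-ix^\mu\,\psi\gamma^\mu s^2\psi
 -2iq_j\,\lambda s^js^2\psi\;.
\end{align*}
The $Q_a$ commute with $J$ and obey the supersymmetry algebra
\begin{equation}\label{eq:susy}
\{Q_a,Q_b\}=\delta_{ab}H+2\gamma^\mu_{ab}\,x^\mu J\;.
\end{equation}
The physical states and the physical test functions are
\[
\HH=\{\Psi\in L^2(X;\FF)\mid J\Psi=0\}\;,\qquad
\CC=\HH\cap C_0^\infty(X;\FF)\;.
\]
As an operator in $\HH$, $H$ is essentially self adjoint on $\CC$
(Appendix B). Its closure is again denoted by $H$.

\medskip\noindent
{\bf Remark.} In \cite{EHS} the last term of $H$ is printed with the
opposite sign. The sign above is the one which fits (\ref{eq:susy}), see
Appendix A. The choice does not affect the theorem: the unitary operator
$16\lambda_1\cdots\lambda_8$ commutes with $J$ and with the $\psi_a$ and
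anticommutes with the $\lambda_a$, so it carries one Hamiltonian into the
other.

\section{Result and outline of the proof}

We shall prove the main theorem of \cite{EHS}.

\begin{theorem}\label{thm}
The equation $H\Psi=0$ has a nonzero solution $\Psi\in\HH$.
\end{theorem}

We work with the supercharge and the coordinates
\[
D=\frac{i}{\sqrt2}\,(Q_1+iQ_5)\;,\qquad
y=(-x^3,x^5,-x^4)\;,\qquad z=i(x^1+ix^2)\;,
\]
and regard $q$ as the column vector $(q_1+iq_2,\,q_3+iq_4)$. Thus
$X=\C^2\times\R^3\times\C$. The entries $(1,1)$, $(5,5)$ and $(1,5)$ of
$x^\mu\gamma^\mu$ are $x^1$, $-x^1$ and $x^2$, so (\ref{eq:susy}) gives
\begin{equation}\label{eq:DD}
\{D,D^\dagger\}=H\;,\qquad D^2=izJ\;.
\end{equation}

By a \emph{form} we mean a complex differential form on $X$, possibly of
mixed degree, which does not contain $dz$. The monomials in the eight
generators $dq_j$, $dy_l$, $\frac12d\bar z$ are declared orthonormal. We
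write $d$ for the exterior derivative with the $dz$ term omitted; in
particular, $d$ commutes with multiplication by $z$. Let $\iota$ be the
contraction with the vector field generating $q\mapsto e^{it}q$, and let
$\LL=d\iota+\iota d$ be the corresponding Lie derivative. Forms
annihilated by $\LL$ are called invariant. The operator
\[
\delta=d+z\iota
\]
satisfies the graded Leibniz rule and $\delta^2=z\LL$. Finally, with the
Pauli matrices $\sigma=(\sigma^1,\sigma^2,\sigma^3)$, let
\[
h=\tfrac12\,q^\dagger(y\cdot\sigma)q\;.
\]
Writing out $Q_1+iQ_5$, as we do in Appendix A, one finds the following.

\begin{lemma}\label{lem:forms}
There is a unitary identification of $\FF$-valued functions with forms
under which $D=e^{-h}\delta e^{h}$ and $J=-i\LL$.
\end{lemma}

We now define the state. Put $r=|y|$, and let $\rho=\rho(r)>0$ be a smooth
function of $y$ with $\rho=r$ for $r\ge1$. Fix a smooth real function
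$\chi$ which equals $1$ on $(-\infty,2]$ and $0$ on $[3,\infty)$. Set
\[
w=\rho^{-1/2}(\rho-y\cdot\sigma)q\in\C^2\;,\qquad
g=\chi(|w|)\;,\qquad u=\chi(|z|/\rho)\;,\qquad v=\chi(r)\,u\;.
\]
On the dense open set $\{w\ne0\}$ we define
\[
\theta=\frac{\im(w^\dagger dw)}{|w|^2}\;,\qquad
\omega=d\theta\;,\qquad
\tau=dg\wedge\theta+g\,(z+\omega)\;,
\]
and
\begin{equation}\label{eq:alpha}
\alpha=\Big(dv-\frac{du}{z}\wedge\omega\Big)\wedge\tau\;,\qquad
\Phi=e^{-h}\alpha\;.
\end{equation}
There is no pole at $z=0$, because $u$ is constant near that set.

Theorem \ref{thm} follows by combining the next three propositions. The
first is the cohomology argument of \cite{PR}, see also \cite{EHS}.

\begin{proposition}\label{prop:crit}
Let $\Phi\in\HH$ be any smooth state with $D\Phi=0$. Suppose that some
bounded linear functional $\ell$ on $\HH$ vanishes on $D\CC$ but not on
$\Phi$. Then $\ker H\ne\{0\}$.
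\end{proposition}

\begin{proposition}\label{prop:state}
The form $\Phi$ in (\ref{eq:alpha}) extends smoothly to $X$, belongs to
$\HH$, and satisfies $D\Phi=0$.
\end{proposition}

\noindent
{\bf Remark.} The formula is motivated as follows. For $y\neq0$ the weight
$e^{-h}$ decays along one eigenline of $y\cdot\sigma$ and grows along the
other. For $r\ge1$ the vector $w$ is a multiple of the component of $q$ in
the second line, and the Thom form $\tau$ cuts off this direction. These
lines form a bundle with monopole curvature $\omega$, and $\tau$ does not
continue smoothly to all $y$. The product $(z-\omega)\wedge\tau$ does,
since it equals $z^2$ near $w=0$. The form $\alpha$ contains this product
as a factor for small $r$. For large $r$ it retains only the term with
$\omega$, which is small enough to be square integrable.

\medskip
A tilde will denote the pullback by the reflection
$(q,y,z)\mapsto(q,-y,z)$. We give $X=\C^2\times\R^3\times\C$ the product
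orientation, and $\int_X$ is the integral of the component of degree nine.

\begin{proposition}\label{prop:pair}
The functional
\[
\ell(\eta)=\int_X e^{h}\,\eta\wedge\widetilde\alpha\wedge dz
\]
is bounded on $\HH$ and vanishes on $D\CC$. For the state
(\ref{eq:alpha}), $\ell(\Phi)=-i(2\pi)^4$.
\end{proposition}

\section{Proofs}

\subsection{Proof of Proposition \ref{prop:crit}}

The operators $D$ and $D^\dagger$ preserve $\CC$, and $D^2=0$ on $\CC$ by
(\ref{eq:DD}). Decompose $\Phi=\Psi+\Phi_0$ with
$\Phi_0\in\overline{D\CC}$ and $\Psi\perp D\CC$. Then
$\ell(\Psi)=\ell(\Phi)\neq0$, so $\Psi\ne0$. Integration by parts shows
that both $\Phi$ and $D\CC$ are orthogonal to $D^\dagger\CC$. Hence so is
$\Psi$, and
\[
(\Psi,H\eta)=(\Psi,DD^\dagger\eta)+(\Psi,D^\dagger D\eta)=0
\qquad\text{for all }\eta\in\CC\;.
\]
Since $H$ is essentially self adjoint on $\CC$, the state $\Psi$ lies in
the domain of $H$ and $H\Psi=0$. \qed

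\subsection{Proof of Proposition \ref{prop:state}}

We first compute $\omega$. A vector $w\ne0$ satisfies
$(n\cdot\sigma)w=-w$ for exactly one $n\in S^2$. Locally we can write
$w=\xi\,b(n)$ with $\xi\in\C$ and a unit eigenvector $b(n)$ which depends
smoothly on $n$. Then
\begin{equation}\label{eq:theta}
\theta=d\arg\xi+\im(b^\dagger db)\;.
\end{equation}
If $\vartheta,\varphi$ are the polar angles of $n$, the choice
$b=(-e^{-i\varphi}\sin\frac\vartheta2,\,\cos\frac\vartheta2)$ gives
$\im(b^\dagger db)=-\sin^2\frac\vartheta2\,d\varphi$. Therefore
$\omega=-\frac12\sin\vartheta\,d\vartheta\wedge d\varphi$ is $-\frac12$
times the pullback by $n$ of the area form of $S^2$. In particular,
$\omega\wedge\omega=0$. For $r>1$ we have $(y\cdot\sigma)w=-rw$, so that
$n=y/r$ and
\begin{equation}\label{eq:omega}
\omega=-\frac{y_1\,dy_2\wedge dy_3+y_2\,dy_3\wedge dy_1
+y_3\,dy_1\wedge dy_2}{2r^3}\qquad(r>1)\;.
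\end{equation}
This expression is smooth on all of $\{r>1\}$, including the zeros of $w$.

\medskip\noindent
\emph{Smoothness.} Where $0<|w|<2$ we have $\tau=z+\omega$, and hence
\begin{equation}\label{eq:near}
\alpha=z\,dv+d(v-u)\wedge\omega\;.
\end{equation}
The function $v-u$ vanishes for $r\le2$. By (\ref{eq:omega}), the right
hand side is therefore smooth across $w=0$.

\medskip\noindent
\emph{Closedness.} Under $q\mapsto e^{it}q$ we have $w\mapsto e^{it}w$.
Thus $g,u,v,h,\theta$ are invariant, and so is $\Phi$. Moreover
$\iota\theta=1$, which gives $\tau=\delta(g\theta)$ and
$\omega=\delta\theta-z$. Also $du=\delta u$ and $dv=\delta v$. Since
$\delta^2$ vanishes on invariant forms and $\delta$ commutes with $z$, each
of $dv$, $du/z$, $\omega$, $\tau$ is annihilated by $\delta$. The Leibniz
rule yields $\delta\alpha=0$ on $\{w\ne0\}$, and by continuity everywhere.
By Lemma \ref{lem:forms}, $J\Phi=0$ and $D\Phi=0$.

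\medskip\noindent
\emph{Square integrability.} On the support of $\alpha$ we have $|w|\le3$
and $|z|\le3\rho$. Expanding the square, we find
$|w|^2=(\rho+r^2/\rho)|q|^2-4h$, so on this support
\begin{equation}\label{eq:gauss}
e^{-2h}\le e^{9/2}\,e^{-\rho|q|^2/2}\;.
\end{equation}
Where $2\le|w|\le3$, the forms $\omega$ and $dg\wedge\theta$ are pullbacks
by $w$ of bounded two-forms. They are thus bounded by a constant times
$|dw|^2\le C\rho\,(1+|q|^2)$.

On the part $r\le3$ of the support, $y$ and $z$ are bounded. By the last
observation and (\ref{eq:near}), $|\alpha|$ grows at most polynomially in
$q$ there, and (\ref{eq:gauss}) shows that this part contributes a finite
amount to $\|\Phi\|^2$.

For $r>3$ we have $v=0$, and
\[
\alpha=-\frac{du}{z}\wedge\omega\wedge(dg\wedge\theta+zg)
\]
is supported in $2r\le|z|\le3r$. Its three factors are bounded by
$Cr^{-2}$, $Cr^{-2}$ and $Cr(1+|q|^2)$, respectively. We have
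$\int(1+|q|^2)^2e^{-r|q|^2/2}\,d^4q\le Cr^{-2}$, and $z$ ranges over an
annulus of area $5\pi r^2$. Hence
\[
\int_{r>3}|\Phi|^2\,d^4q\,d^5x\;\le\;
C\int_{r>3}r^{-6}\cdot r^{-2}\cdot r^{2}\,d^3y\;<\;\infty\;.
\]
This shows $\Phi\in\HH$. \qed

\subsection{Proof of Proposition \ref{prop:pair}}

The reflection is unitary on forms and commutes with $\delta$, and
$\widetilde h=-h$. Thus $e^h\widetilde\alpha=\widetilde\Phi$ is square
integrable, and $\ell$ is bounded by the Schwarz inequality. Since
$\delta\widetilde\alpha=0$, we have for $\eta\in\CC$
\[
\ell(D\eta)=\int_X\delta(e^h\eta\wedge\widetilde\alpha)\wedge dz=0\;.
\]
Indeed, the term with $\iota$ has no component of top degree, and the term
with $d$ is a sum of derivatives of compactly supported functions.

It remains to compute
$\ell(\Phi)=\int_X\alpha\wedge\widetilde\alpha\wedge dz$. The functions $u$
and $v$ are even in $y$. For $r<2$ they coincide, so $\alpha$ and
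$\widetilde\alpha$ share the factor $du$ and their product vanishes. For
$r>1$ we have $\widetilde\omega=-\omega$ by (\ref{eq:omega}), and
\begin{align*}
\alpha\wedge\widetilde\alpha
&=\Big(dv-\frac{du}{z}\wedge\omega\Big)\wedge
  \Big(dv+\frac{du}{z}\wedge\omega\Big)\wedge\tau\wedge\widetilde\tau\\
&=\frac2z\,dv\wedge du\wedge\omega\wedge\tau\wedge\widetilde\tau\;.
\end{align*}
Inserting $2\,dv\wedge du=d\chi(r)\wedge d(u^2)$, we obtain
\[
\ell(\Phi)=\int_X\big(\tau\wedge\widetilde\tau\big)\wedge
\big(d\chi(r)\wedge\omega\big)\wedge
\Big(d(u^2)\wedge\frac{dz}{z}\Big)\;.
\]
The middle factor is a multiple of $dy_1\wedge dy_2\wedge dy_3$, depends
only on $y$, and is supported in $2\le r\le3$. In the other two factors we
may therefore treat $y$ as a constant.

For such $y$, the vectors $w$ and $\widetilde w$ are $2r^{1/2}$ times the
projections of $q$ onto the two eigenlines of $y\cdot\sigma$. Their
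coefficients $\xi$ and $\widetilde\xi$ are thus complex linear coordinates
on $\C^2$. By (\ref{eq:theta}), at fixed $y$ the two-form part of $\tau$ is
$d\chi(|\xi|)\wedge d\arg\xi$, and likewise for $\widetilde\tau$. In polar
coordinates we now find
\begin{gather*}
\int_{\C^2}\tau\wedge\widetilde\tau
=\Big(\int_\C d\chi(|\xi|)\wedge d\arg\xi\Big)^2=(-2\pi)^2\;,\\
\int_\C d(u^2)\wedge\frac{dz}{z}=-2\pi i\;,\qquad
\int_{\R^3}d\chi(r)\wedge\omega=(-1)(-2\pi)=2\pi\;.
\end{gather*}
The product of these numbers is $\ell(\Phi)=-i(2\pi)^4$. \qed

\section*{Appendix A}

Let $e_1=1,e_2,e_3,e_4$ be the quaternion units, with $e_2e_3=e_4$, and let
$\Sc$ denote the coefficient of $e_1$. The complex unit $i$ commutes with
all $e_j$. In this appendix we use the quaternions
\begin{gather*}
q=q_je_j\;,\qquad p=p_je_j\;,\qquad m=\tfrac12\,\bar q\,e_2\,q\;,\\
\bx=x^4e_2+x^5e_3+x^3e_4\;,\qquad \bp=p^4e_2+p^5e_3+p^3e_4\;.
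\end{gather*}
A vector in $\R^8$ is a pair $(f,f')$ of quaternions. The matrices of
\cite[Appendix A]{EHS} then act as follows: $s^j$ is right multiplication
by $e_j$, the matrix $M(q)$, there called $(D_{ab})$, is right
multiplication by $m$, and
\[
x^\mu\gamma^\mu(f,f')=
\big(x^1f+(x^2+\bx)f'\,,\ (x^2-\bx)f-x^1f'\big)\;.
\]

\medskip\noindent
\emph{Proof of Lemma \ref{lem:forms}.} For $j=1,\dots,4$ put
$\psi^\pm_j=2^{-1/2}(\psi_j\pm i\psi_{j+4})$ and
$\psi^\pm=\psi^\pm_je_j$, and use the same notation for any other vector
with eight components. The last display gives
\[
(x^\mu\gamma^\mu\psi)^+=(x^1+ix^2)\psi^--i\bx\,\psi^+\;,
\]
and similarly for $(p^\mu\gamma^\mu\lambda)^+$. As $D=i\Sc Q^+$, we get
\[
D=\Sc\Big[\,i\psi^+p+\bx\,\psi^+e_2q+\bp\,\lambda^++i\lambda^+m
+i(p^1+ip^2)\lambda^-+z\,\psi^-e_2q\,\Big]\;.
\]
In the coordinates $(q_1+iq_2,\,q_3+iq_4)$, the map $q\mapsto e_2q$ is
multiplication by $i$, and the maps $q\mapsto e_2qe_l$, $l=2,3,4$, are
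$-\sigma^3$, $\sigma^2$, $-\sigma^1$. Hence $q\mapsto e_2q\bx$ is
$y\cdot\sigma$. It follows that
\[
h=\Sc(m\bx)\;,\qquad
\frac{\partial h}{\partial q_j}=(e_2q\bx)_j\;,\qquad
\frac{\partial h}{\partial\bx_l}=-m_l\;.
\]
Let $\epsilon_j=\Sc(\psi^+e_j)$, so that
$\epsilon_j^\dagger=\Sc(\psi^-e_j)$. Using the cyclicity of $\Sc$ and
$p^1+ip^2=-2\,\partial/\partial\bar z$, the six terms of $D$ become, in the
same order,
\[
D=\epsilon_j\Big(\frac{\partial}{\partial q_j}
 +\frac{\partial h}{\partial q_j}\Big)
+\sum_{l=2}^4i\lambda_l^+\Big(\frac{\partial}{\partial\bx_l}
 +\frac{\partial h}{\partial\bx_l}\Big)
-2i\lambda_1^-\frac{\partial}{\partial\bar z}
+z\,(e_2q)_j\,\epsilon_j^\dagger\;.
\]
The eight operators $\epsilon_j$, $i\lambda_l^+$, $-i\lambda_1^-$ and their
adjoints obey the canonical anticommutation relations. Since $\FF$ is
irreducible, it is their Fock space. We may therefore identify them with
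exterior multiplication by $dq_j$, $d\bx_l$, $\frac12d\bar z$,
respectively. (The $\bx_l$ agree with the components of $y$ up to order and
signs.) Then $(e_2q)_j\epsilon_j^\dagger=\iota$, and
$D=d+dh\wedge{}+z\iota=e^{-h}\delta e^h$. As $h$ is invariant,
$D^2=z\LL$, and comparison with (\ref{eq:DD}) gives $J=-i\LL$. \qed

\medskip
We finally check the sign mentioned in Section 2. The trace of
(\ref{eq:susy}) is $4H=\sum_aQ_a^2$. The terms of this sum which contain
one $\lambda$ and one $\psi$ are
\[
-i\lambda\Big(\gamma^\mu\gamma^\mu\,q_js^js^2
+\frac{\partial M}{\partial q_j}\,s^j\Big)\psi
=-(5+3)\,i\,q_j\,\lambda s^js^2\psi\;,
\]
because $e_j\,\partial m/\partial q_j=3e_2q$.

\section*{Appendix B}

We recall the usual cutoff proof that $H$ is essentially self adjoint on
$\CC$. By (\ref{eq:DD}), $H\ge0$ on $C_0^\infty(X;\FF)$. Suppose that
$f\in L^2(X;\FF)$ is orthogonal to $(H+1)C_0^\infty(X;\FF)$. Then $Hf=-f$
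in the sense of distributions, and $f$ is smooth by elliptic regularity.
With $\chi_N=\chi(|(q,x)|/N)$, integration by parts gives
\[
0\le(\chi_Nf,H\chi_Nf)=-\|\chi_Nf\|^2+\big\||\nabla\chi_N|f\big\|^2\;.
\]
Letting $N\to\infty$ we find $f=0$. Thus $(H+1)C_0^\infty(X;\FF)$ is dense
in $L^2(X;\FF)$. The orthogonal projection onto $\HH$ is the average over
the gauge group; it commutes with $H$ and maps $C_0^\infty(X;\FF)$ onto
$\CC$. Hence $(H+1)\CC$ is dense in $\HH$, which for a nonnegative
symmetric operator is equivalent to essential self adjointness.

\end{document}
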